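# A short proof of the 6k/5 stretch bound for distance oracles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chechik, Lifshitz, Kadria and Roditty recently gave a distance oracle for weighted undirected graphs with stretch $\frac65k+7$, preprocessing time and space $\tilde O(mn^{1/k})$, and query time $\tilde O(n^{1/k})$. We give a short proof of their theorem, with the slightly better stretch $2\lfloor 3k/5\rfloor+6$. It uses one lemma about the oracle and a telescoping sum, and needs no numerical optimization. The same method gives a short proof of their $(k,k-1)$-approximation for $n$-pairs shortest paths.

## 1. Introduction

Let $G=(V,E)$ be a connected undirected graph with $n$ vertices, $m$ edges and nonnegative edge lengths $\ell$. A distance oracle has *stretch* $\alpha$ if its answers satisfy $d(u,v)\le\hat d(u,v)\le\alpha\, d(u,v)$. As usual, $k$ is an integer with $1\le k\le\log n$, and $\tilde O$ hides polylogarithmic factors.

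**Previous results.** Thorup and Zwick [TZ05] obtained stretch $2k-1$ with space $\tilde O(n^{1+1/k})$, query time $O(k)$ and preprocessing time $\tilde O(mn^{1/k})$. For sparse graphs, with the same space, query time $\tilde O(n^{1/k})$ and slower preprocessing, the stretch was lowered to $2k-3$ by Agarwal, Godfrey and Har-Peled [AGH11] and to $2k-5$ by Kadria and Roditty [KR25]. For $n$ prescribed pairs, Kadria, Roditty and Vassilevska Williams [KRV26] obtained stretch $1.622k$ in time $\tilde O(mn^{1/k}+n^{1+2/k})$. The best known result is the main theorem of Chechik, Lifshitz, Kadria and Roditty [CLKR26, Theorem 1]. It is the following statement with stretch $\frac65k+7$.

**Theorem 1.** *In $\tilde O(mn^{1/k})$ time one can construct a distance oracle with space $\tilde O(mn^{1/k})$, query time $\tilde O(n^{1/k})$ and stretch*
$$2\lfloor 3k/5\rfloor+6\ \le\ \tfrac65k+6.$$

The construction is randomized, as in [CLKR26]. The resource bounds hold with high probability, and the stretch bound always holds. Making $m$ queries gives the same stretch for $m$-pairs shortest paths in $\tilde O(mn^{1/k})$ time.

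**What is new.** The only earlier proof we know is that of [CLKR26]. It proves a Two-Level Growth Lemma and a Long–Short Growth Lemma, each with its own choice of a splitting edge and its own case analysis. It then bounds a six-term minimum over two real sequences. That step, the longest, truncates the sequences, locates a cutoff index, encodes the increments by two families of intervals, and counts the intervals with weights using Cauchy–Schwarz. We simplify both parts.

1. We eliminate the optimization problem. In its place we add three consecutive inequalities, which telescope to a bound on a linear potential (Section 3.3).
2. We derive both growth inequalities from a single lemma by the triangle inequality (Sections 3.1 and 3.2).

**What is borrowed.** The oracle is that of [CLKR26], with an edge table from [KRV26]. Inequalities (3) and (4) are versions of the two growth lemmas of [CLKR26]. Using the first at low levels and the second at high levels is also their idea. Walking along a shortest path until a bunch condition changes appears in their Two-Level Growth Lemma; compare also the borderline vertices of [KR25]. The only result we use without proof is the Thorup–Zwick construction stated below.

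Sections 2 and 3 contain the complete proof of Theorem 1. Section 4 gives two further applications.

## 2. The oracle

We index levels by all integers. Let $A_i=V$ for $i\le0$ and $A_i=\emptyset$ for $i\ge k$. For $0<i<k$, form $A_i$ by keeping each vertex of $A_{i-1}$ independently with probability $n^{-1/k}$.

Put $h_i(x)=d(x,A_i)$. This is nondecreasing in $i$, equals $0$ for $i\le 0$, and equals $\infty$ for $i\ge k$. If $A_i\neq\emptyset$, the *pivot* $p_i(x)$ is a vertex of $A_i$ nearest to $x$, with $p_i(x)=x$ for $i\le0$. Thus $x$ has at most $k$ pivots. The *bunch* of $x$ is
$$B(x)=\bigcup_i\{w\in A_i: d(x,w)<h_{i+1}(x)\}.$$
The definitions and the triangle inequality give
$$h_i(y)\le h_i(x)+d(x,y),\tag{1}$$
$$p_i(x)\notin B(y)\ \Longrightarrow\ h_{i+1}(y)\le h_i(x)+d(x,y).\tag{2}$$

**Fact [TZ05].** With high probability, every bunch has size $\tilde O(n^{1/k})$, and the pivots and bunches of all vertices, with the corresponding distances, can be computed in $\tilde O(mn^{1/k})$ time.

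**Preprocessing.** Compute and store the pivots and bunches. Create a dictionary $H$ with $H(w,w)=0$ for every vertex $w$; absent entries count as $\infty$. For each edge $xy$ in both orientations, each $w\in B(x)$ and each pivot $z$ of $y$, set
$$H(w,z)\leftarrow\min\{H(w,z),\ d(w,x)+\ell(x,y)+d(y,z)\}.$$

**Query.** Minimize
$$d(u,w)+H(w,z)+d(z,v)$$
over all pivots $w$ of $u$ and all $z\in B(v)$. Do the same with $u$ and $v$ exchanged, and return the smaller value as $\hat d(u,v)$.

Each edge and each query takes $\tilde O(n^{1/k})$ dictionary operations, which gives the resource bounds. Every finite candidate is the length of a walk between $u$ and $v$, so $\hat d(u,v)\ge d(u,v)$.

## 3. The stretch

If $d(u,v)=0$, take the largest $i$ with $h_i(u)=0$. Then $p_i(u)\in B(v)$, so the query returns $0$. Otherwise, scale the lengths so that $d(u,v)=1$. Fix a shortest path $P$ from $u$ to $v$, and write
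$$a_i=h_i(u),\qquad b_i=h_i(v).$$

Throughout this section, let $R\ge0$ and suppose that
$$\hat d(u,v)>2R+1.\tag{$*$}$$
For $R=\lfloor 3k/5\rfloor+\frac52$, we will deduce that $a_k$ is finite. This contradiction proves Theorem 1.

### 3.1 The exit vertex

Follow $P$ until the pivot $p_i(u)$ drops out of the bunch. The vertex reached is close to level $i+1$, and none of its nearby pivots can lie in $B(v)$.

**Lemma 2.** *If $a_i\le R$, there is a vertex $x\in P$ such that*

* **(a)** $h_{i+1}(x)\le a_i+d(u,x)$;
* **(b)** $b_{j+1}\le h_j(x)+d(x,v)$ *for every $j$ with $a_i+h_j(x)\le R$.*

*The same holds with the roles of $u$ and $v$ exchanged.*

*Proof.* No pivot $w$ of $u$ with $d(u,w)\le R$ lies in $B(v)$, since otherwise the candidate $z=w$ would give $\hat d(u,v)\le 2R+1$. So for $w=p_i(u)$ there is a first vertex $x$ on $P$ with $w\notin B(x)$. Now (2) gives (a).

For (b), it suffices by (2) to show that $z=p_j(x)$ is not in $B(v)$. If $x=u$, we have just shown this. Otherwise, $x$ has a predecessor $x'$ on $P$, and $w\in B(x')$. If $z$ were in $B(v)$, the update of $H(w,z)$ for the edge $x'x$ would give
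$$
\begin{aligned}
\hat d(u,v)&\le d(u,w)+d(w,x')+\ell(x',x)+d(x,z)+d(z,v)\\
&\le 2a_i+d(u,x')+\ell(x',x)+d(x,v)+2h_j(x)\ \le\ 2R+1,
\end{aligned}
$$
contrary to $(*)$. ∎

Call $x$ the *exit vertex* of $(u,i)$. The rest of the proof does not refer to the oracle.

### 3.2 Two inequalities

**Lemma 3.** *For all integers $i,j$, and also with $a$ and $b$ exchanged,*
$$2a_i+1\le R\ \Longrightarrow\ b_{i+2}\le a_i+1,\tag{3}$$
$$a_i+b_j+2\le R\ \Longrightarrow\ a_{i+2}+b_{j+1}\le a_i+b_j+2.\tag{4}$$

*Proof.* Let $x$ be the exit vertex of $(u,i)$.

For (3), part (a) gives $h_{i+1}(x)\le a_i+d(u,x)\le a_i+1$. Hence (b) applies at level $i+1$ and gives $b_{i+2}\le a_i+d(u,x)+d(x,v)=a_i+1$.

For (4), let $y$ be the exit vertex of $(v,j)$, and put $s=\min\{d(x,v),d(y,v)\}$. By (1) and part (a) for $x$,
$$h_{i+1}(y)\le a_i+d(u,x)+d(x,y)\le a_i+2,\qquad h_j(x)\le b_j+d(x,v)\le b_j+1.$$
So (b) applies to $y$ at level $i+1$, and to $x$ at level $j$. It gives, respectively,
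$$a_{i+2}\le a_i+d(u,x)+d(x,y)+d(y,u)=a_i+2(1-s),$$
$$b_{j+1}\le b_j+2d(x,v).$$
The equality holds because $x$ and $y$ both lie on $P$. Finally, (1) and part (a) for $y$ give $b_{j+1}\le b_j+2d(y,v)$. Thus $b_{j+1}\le b_j+2s$, and adding the bound on $a_{i+2}$ proves (4). ∎

Since $a_0=b_0=0$, induction using (3) gives
$$a_{2r},\,b_{2r}\le r\qquad\text{for every integer } r\ge 0 \text{ with } 2r-1\le R.\tag{5}$$

### 3.3 Two levels up, three levels down

Set $q=\lfloor3k/5\rfloor$ and $R=q+\frac52$. By (5) and monotonicity,
$$a_j,\,b_j\le\lceil j/2\rceil\le\frac{j+1}2\qquad(-1\le j\le q).\tag{6}$$

By symmetry, assume $a_q\le b_q$. Starting from $(i,j)=(q,q)$, we repeatedly raise $i$ by two and lower $j$ by three, and track the potential $3a_i-b_j$.

**Claim.** *For $t=0,1,\dots,\lfloor q/3\rfloor+1$,*
$$3a_{q+2t}-b_{q-3t}\le q+1+6t.$$

*Proof.* For $t=0$, the left side is at most $2a_q\le q+1$.

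Suppose the claim holds for some $t\le\lfloor q/3\rfloor$. Put $i=q+2t$ and $j=q-3t\ge0$. The induction hypothesis and (6) give
$$a_i\le\frac13\Big(q+1+6t+\frac{q-3t+1}2\Big)=\frac{q+3t+1}2,
\qquad b_{j-3}\le b_{j-2}\le b_{j-1}\le\frac{q-3t}2.$$
These two bounds sum to $q+\frac12=R-2$. Hence (4) applies to each of the pairs $(i,j-1)$, $(i,j-2)$ and $(i,j-3)$. Add the three inequalities. The terms $b_{j-1}$ and $b_{j-2}$ cancel, leaving
$$3a_{i+2}-b_{j-3}\le 3a_i-b_j+6.$$
This gives the claim for $t+1$. ∎

Take $t=\lfloor q/3\rfloor+1\ge(q+1)/3$. The claim shows that $a_{q+2t}$ is finite. But $q+1>3k/5$, so
$$q+2t\ \ge\ \tfrac53(q+1)-1\ >\ k-1,$$
and therefore $a_{q+2t}=\infty$. This contradiction shows that $\hat d(u,v)\le2R+1=2q+6$, and proves Theorem 1. ∎

## 4. Two further applications

### 4.1 Stretch k with slower preprocessing

**Corollary 4.** *For odd $k$, there is an oracle with stretch $k$, space $\tilde O(mn^{1/k})$, query time $\tilde O(n^{1/k})$ and preprocessing time $\tilde O(mn^{(k+1)/(2k)})$.*

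*Proof.* Let $R=(k-1)/2$, $i=2\lceil R/2\rceil$ and $j=2\lfloor R/2\rfloor$, so that $i+j=k-1$. Following [KR25], also store all distances between the two levels $A_i$ and $A_j$. With high probability there are $\tilde O(n^{2-(i+j)/k})=\tilde O(n^{1+1/k})$ of them, and running Dijkstra's algorithm from each vertex of $A_i$ finds them in the stated time.

Add the query candidate $a_i+d(p_i(u),p_j(v))+b_j$ whenever these pivots exist. Distance $0$ is handled as before, so let $d(u,v)=1$. If the original answer exceeds $k=2R+1$, then (5) holds. The new candidate is then at most $1+2a_i+2b_j\le1+i+j=k$. ∎

For graphs with $m=O(n)$, this answers [KR25, Problem 1] for every odd $k$. That paper and [AGH11] cover $k\le5$.

### 4.2 The (k, k−1)-approximation for n pairs

Let $G$ be unweighted. The algorithm of Chechik, Hoch and Lifshitz [CHL25], as simplified in [KRV26], stores
$$H'(w,z)=\min\{d(w,x)+d(x,z): x\in V,\ w,z\in B(x)\}.$$
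It answers a pair $(u,v)$ with the minimum of $d(u,w)+H'(w,z)+d(z,v)$ over $w\in B(u)$ and $z\in B(v)$. For $n$ pairs it takes $\tilde O(mn^{1/k}+n^{1+2/k})$ time.

**Theorem 5** ([CLKR26]). *The answer is at most $k\,d(u,v)+k-1$.*

The original proof uses a second optimization lemma. We replace it by going two levels up and two levels down.

*Proof.* Keep the notation $P,a_i,b_i$, without scaling. Put $D=d(u,v)$, $W=D+1$ and $R=(k-1)W/2$. Define
$$e(x,y)=\tfrac12\min_{w\in B(x)\cap B(y)}\big(d(x,w)+d(w,y)-d(x,y)\big).$$
Since $x\in B(x)$, we have $e(x,x)=0$. Suppose that the answer exceeds $D+2R=kD+k-1$. Then
$$e(u,x)+e(x,v)>R\qquad\text{for all }x\in P.\tag{7}$$

*The Thorup–Zwick step.* We have
$$h_i(x)<e(x,y)\ \Longrightarrow\ h_{i+1}(y)\le h_i(x)+d(x,y).\tag{8}$$
Indeed, if the conclusion fails, then $h_{i+1}(x)>h_i(x)$ by (1). So $p_i(x)\in B(x)\cap B(y)$, and $e(x,y)\le h_i(x)$. Applying (8) twice gives
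$$h_i(x)+d(x,y)<e(x,y)\ \Longrightarrow\ h_{i+2}(x)\le h_i(x)+2d(x,y).\tag{9}$$
Also $e(x,y)\le(k-1)d(x,y)$. Otherwise $k$ alternating applications of (8), starting at level $0$, would give a finite distance to $A_k$.

*The growth inequality.* The following is the Mixed-Level Growth Lemma of [CLKR26]:
$$a_i+b_j+D\le R\ \Longrightarrow\ a_{i+2}+b_{j+2}\le a_i+b_j+2W.\tag{10}$$
To prove it, let $x$ be the first vertex on $P$ with $e(u,x)>a_i+d(u,x)$. The vertex $v$ qualifies by (7), and $u$ does not. By (7), the predecessor $x'$ of $x$ satisfies $e(x',v)>b_j+d(x',v)$. Apply (9) to $(u,x)$ and to $(v,x')$, and use $d(u,x)+d(x',v)=W$.

*The low levels.* Let $y$ be the first vertex on $P$ with $e(y,v)=0$. Then $R<e(u,y)\le(k-1)d(u,y)$, so $d(u,y)>W/2$. Applying (8) at level $0$ to the predecessor of $y$ and to $v$ gives
$$b_1\le W-d(u,y)<W/2.\tag{11}$$
The same argument works with $u$ and $v$ exchanged, so $a_1<W/2$.

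Let $I$ and $J$ be the least nonnegative indices with $a_I>IW/2$ and $b_J>JW/2$. Then $2\le I,J\le k$. If $I+J\le k+1$, then (10) applies to $(I-2,J-2)$ and gives $a_I+b_J\le(I+J)W/2$, which is false. Hence $i=I-1$ and $j=k-I$ satisfy
$$i+j=k-1,\qquad a_r\le rW/2\quad(0\le r\le i),\qquad b_r\le rW/2\quad(0\le r\le j).$$

*The high levels.* Exchanging $(u,i)$ with $(v,j)$ if necessary, assume $a_i-iW/2\le b_j-jW/2$. Equivalently,
$$a_i\le R-jW+b_j.\tag{12}$$
If $j\ge2$, then $a_i+b_{j-2}+D\le R-W+D\le R$. So (10) applies to $(i,j-2)$ and shows that (12) holds for $(i+2,j-2)$. Repeat until $j\in\{0,1\}$.

If $j=0$, then $a_{k-1}\le R<e(u,v)$, and (8) makes $b_k$ finite. If $j=1$, take $y$ as in (11) for the current order of the endpoints. Then $a_{k-2}+d(u,y)\le R<e(u,y)$, and (9) makes $a_k$ finite. Both are impossible. ∎
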